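\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\sep}{\preceq}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{center}
{\large\bf The Real-rootedness of Eulerian Polynomials via Gaussian Vectors}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.}
Consider a centered Gaussian vector with non-positive covariances, whose nonzero covariances form a path with at most one additional leaf. We prove that the generating polynomial for the number of its negative coordinates has only real zeros. Equivalently, the angle sums of a non-obtuse simplex with such a diagram are the coefficients of a real-rooted polynomial, whatever the dihedral angles are. Every finite irreducible Coxeter group has a diagram of this shape for an elementary reason. We therefore obtain a proof of Brenti's conjecture on Eulerian polynomials that is the same for all types, $D_n$, $E_6$, $E_7$ and $E_8$ included, and that needs no computer. The theorem also contains the real-rootedness of the affine Eulerian polynomials of types $B$, $C$, $E_7$, $E_8$, $F_4$, $G_2$ and the interlacing of half Eulerian polynomials.

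\noindent\emph{AMS Classification 2020:} Primary 05A15, 26C10; Secondary 20F55, 52B11, 60E15.

\noindent\emph{Keywords:} Eulerian polynomials, Coxeter groups, Gaussian vectors, angle sums, interlacing.

\section{Introduction}

Let $(W,S)$ be a finite Coxeter system with length function $\ell$. For $\sigma\in W$, write $\des\sigma$ for the number of $s\in S$ with $\ell(\sigma s)<\ell(\sigma)$. Brenti \cite{Brenti} conjectured that the Eulerian polynomial
\[
W(x)=\sum_{\sigma\in W}x^{\des\sigma}
\]
always has only real zeros. In type $A$ this is a theorem of Frobenius. Brenti proved it in type $B$ and checked the exceptional groups by computer. Type $D$ remained open for about twenty years, until it was settled by Savage and Visontai \cite{SV}. Further proofs in type $D$ were given by Br\"and\'en \cite{Branden}, Hyatt \cite{Hyatt}, Yang and Zhang \cite{YZ}, and Ma \cite{Ma}.

For an irreducible Weyl group with simple roots $\alpha_1,\dots,\alpha_n$ and lowest root $\alpha_0$, the affine Eulerian polynomial $\widetilde W(x)$ enumerates the elements $\sigma$ by the number of $i\in\{0,1,\dots,n\}$ with $\sigma\alpha_i<0$. Dilks, Petersen, and Stembridge \cite{DPS} conjectured that it is real-rooted as well. The two cases they left open were proved in \cite{SV} (type $B$) and \cite{YZmutual} (type $D$).

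For real-rooted polynomials $f$ and $g$ with zeros $\theta_1\ge\theta_2\ge\cdots$ and $\zeta_1\ge\zeta_2\ge\cdots$, we write $g\sep f$, and say that $g$ interlaces $f$, if $\deg f-\deg g\in\{0,1\}$ and $\theta_1\ge\zeta_1\ge\theta_2\ge\zeta_2\ge\cdots$. Yang and Zhang \cite{YZ} used the Hermite--Biehler theorem to derive from a single source both the relation $D_n(x)\sep\widetilde B_n(x)$ of Savage and Visontai and Hyatt's interlacing of half Eulerian polynomials.

All of these proofs rest on recurrences or identities for permutations and signed permutations, and they say nothing about the exceptional groups. To our knowledge, no argument was known that covers all finite Coxeter groups at once. We show that Brenti's conjecture is a special case of a theorem in which there is no group, and in which the angles $\pi/m_{ss'}$ are replaced by arbitrary real parameters.

Call a centered Gaussian vector $X=(X_s)_{s\in S}$ \emph{obtuse} if its coordinates have positive variances and $\EE X_sX_{s'}\le0$ for $s\ne s'$. The covariance matrix may be singular. The \emph{graph} of $X$ has vertex set $S$, with $s$ and $s'$ adjacent when $\EE X_sX_{s'}<0$. Define
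\[
E_X(x)=\EE\,x^{\#\{s\in S\,:\,X_s<0\}},
\]
and let $X\setminus s$ be the vector obtained by deleting the coordinate $X_s$.

A \emph{T-graph} is either a path $s_1,s_2,\dots,s_N$, or such a path together with one more vertex $s_*$ that is adjacent only to $s_m$, for some $1<m<N$. We call the path $s_1,\dots,s_N$ a \emph{spine}. Our main result is the following.

\begin{thm}\label{thm:main}
Let $X$ be an obtuse Gaussian vector whose graph is a T-graph, and let $s$ be an end of a spine. Then $E_X(x)$ has only real zeros, and
\[
E_{X\setminus s}(x)\sep E_X(x).
\]
If the covariance matrix is nonsingular, then every zero of $E_X(x)$ other than $-1$ is simple.
\end{thm}

The theorem can be restated geometrically. Let $\Delta$ be a simplicial cone or a Euclidean simplex with no obtuse dihedral angle. Its \emph{diagram} joins two facets when the angle between them is acute. Let $a_k(\Delta)$ be the sum of the inner solid angles of $\Delta$ at its faces of codimension $k$, where the whole space has angle $1$.

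\begin{cor}\label{cor:angles}
If the diagram of $\Delta$ is a T-graph, then $\sum_k a_k(\Delta)z^k$ has only real zeros.
\end{cor}

When $\Delta$ is a Coxeter chamber or an alcove, we obtain the following.

\begin{cor}\label{cor:coxeter}
(i) For every finite Coxeter group $W$, the polynomial $W(x)$ has only real zeros. If $W$ is irreducible, then its Coxeter graph is a T-graph, and $W_{S\setminus\{s\}}(x)\sep W(x)$ for each end $s$ of a spine.

(ii) If the extended Dynkin diagram of a Weyl group $W$ is a T-graph, then $\widetilde W(x)$ has only real zeros. In particular, $D_n(x)\sep\widetilde B_n(x)$ for $n\ge3$.
\end{cor}

The real-rootedness statements of Corollary \ref{cor:coxeter} were known one type at a time. What is new is Theorem \ref{thm:main}, and with it a single proof for all finite Coxeter groups. Part (ii) covers $\widetilde B_n$, $\widetilde C_n$, $\widetilde E_7$, $\widetilde E_8$, $\widetilde F_4$ and $\widetilde G_2$. It does not cover $\widetilde A_n$ for $n\ge2$, $\widetilde D_n$ or $\widetilde E_6$. Some restriction on the graph is necessary, since we shall see that the theorem fails for a star.

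The proof has three steps. In Section 2 we write $X$ in terms of independent variables and average over their signs, which turns $E_X(x)$ into a peak polynomial. Sign averaging of this kind is familiar from Stembridge's enriched $P$-partitions \cite{Stembridge}, and the resulting recurrence, refined by the last variable, is in the spirit of \cite{SV}. In Section 3 we prove an inequality between the four polynomials obtained by keeping or deleting the two ends of the spine. This is the main step, and the only one in which the branch vertex causes difficulty. In Section 4 the inequality yields Theorem \ref{thm:main} by induction, much as the Christoffel--Darboux identities of Heilmann and Lieb \cite{HL} do for matching polynomials.

\section{Peaks}

In this section we express $E_X(x)$ as a pairing between two functions, one for each side of the branch vertex.

Put $\eps_s=\sgn X_s$ and $n=|S|$. Since $X$ and $-X$ have the same law, there is a polynomial $P_X(t)$ such that
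\begin{equation}\label{eq:P}
\EE\prod_{s\in S}(1+y\eps_s)=P_X(1-y^2).
\end{equation}
We shall also use the monic polynomial
\begin{equation}\label{eq:G}
G_X(z)=\EE\prod_{s\in S}(z+\eps_s)=z^nP_X(1-z^{-2})=(z+1)^nE_X\Big(\frac{z-1}{z+1}\Big).
\end{equation}

Throughout this section and the next, $X$ is obtuse, its covariance matrix is nonsingular, and its graph is a T-graph with spine $s_1,\dots,s_N$, where $N\ge3$. If there is no extra vertex $s_*$, we fix any $m$ with $1<m<N$.

\begin{lem}\label{lem:rep}
After multiplying the coordinates of $X$ by positive constants, we may assume that
\[
X_{s_i}=Z_i-Z_{i-1}\quad(i\ne m),\qquad X_{s_m}=Z_m-Z_{m-1}-Z_*,\qquad X_{s_*}=Z_*,
\]
where $Z_0,\dots,Z_N,Z_*$ are independent centered Gaussian variables. All of them have positive variance, except that $Z_*=0$ if there is no vertex $s_*$.
\end{lem}

\begin{proof}
Write the covariance matrix as $C=c(I-H)$, with $c>0$ so large that $H$ has non-negative entries. The matrix $H$ is irreducible, and its spectral radius is less than $1$ because $C$ is positive definite. Hence $C^{-1}=c^{-1}\sum_{j\ge0}H^j$ has positive entries. Let $\lambda$ be the sum of the columns of $C^{-1}$ indexed by $s_1$ and $s_N$, and replace $X_s$ by $\lambda_sX_s$.

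The new covariance matrix $C'$ has positive row sums at $s_1$ and $s_N$, and zero row sums elsewhere. Take these two row sums as the variances of $Z_0$ and $Z_N$. Take $-C'_{s_is_{i+1}}$ as the variance of $Z_i$ for $0<i<N$, and $-C'_{s_ms_*}$ as that of $Z_*$. The displayed vector then has covariance matrix $C'$.
\end{proof}

Let $F(c)=\PP(|Z_*|<c)$, so that $F(c)=0$ for $c\le0$. For distinct $p,q>0$, define
\[
l=F(p-q),\quad r=F(q-p),\quad h=\tfrac12\big(F(p+q)-F(|p-q|)\big),\quad k=1-l-r-h.
\]
These four numbers are non-negative. On $\RR^2$, with coordinates $(A,B)$, consider the linear forms
\[
U=A+B,\qquad V=A+tB,
\]
and the bilinear form
\begin{equation}\label{eq:K}
K_{p,q}(\xi,\zeta)=tk\,U(\xi)U(\zeta)+l\,V(\xi)U(\zeta)+r\,U(\xi)V(\zeta)+h\,V(\xi)V(\zeta).
\end{equation}

Let $\mu_i$ be the law of $|Z_i|$. Define functions $f_i\colon(0,\infty)\to\RR^2$, for $1\le i\le m-1$, by
\begin{align}
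f_1(p)&=\big(\PP(|Z_0|>p),\ \PP(|Z_0|<p)\big),\label{eq:start}\\
f_{i+1}(p)&=\Big(\int_p^\infty V(f_i)\,d\mu_i,\ \int_0^pU(f_i)\,d\mu_i\Big).\label{eq:step}
\end{align}
Define $\tilde f_i$ by the same recurrence, starting from $\tilde f_1(p)=(1,0)$. Put $f=f_{m-1}$ and $\tilde f=\tilde f_{m-1}$. Let $g$ and $\tilde g$ be constructed in the same way from the other end of the spine, with $Z_N,Z_{N-1},\dots,Z_m$ in place of $Z_0,Z_1,\dots,Z_{m-1}$. Finally, set
\[
\langle f,g\rangle=\iint K_{p,q}\big(f(p),g(q)\big)\,d\mu_{m-1}(p)\,d\mu_m(q).
\]

\begin{lem}\label{lem:peaks}
We have
\[
P_X=\langle f,g\rangle,\quad P_{X\setminus s_1}=\langle\tilde f,g\rangle,\quad
P_{X\setminus s_N}=\langle f,\tilde g\rangle,\quad P_{X\setminus\{s_1,s_N\}}=\langle\tilde f,\tilde g\rangle.
\]
These polynomials have non-negative coefficients, and $\deg P_X\le\deg P_{X\setminus s_1}+1$.
\end{lem}

\begin{proof}
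Put $t=1-y^2$, and condition on the absolute values of all the $Z$'s. Their signs remain independent and uniform. For $i\ne m$, say that $s_i$ is \emph{controlled} by whichever of $Z_{i-1}$ and $Z_i$ is larger in absolute value. Then $\eps_{s_i}$ equals $-\sgn Z_{i-1}$ or $\sgn Z_i$ accordingly.

Let $j\ne m-1,m$, and average the product in \eqref{eq:P} over the sign of $Z_j$. If $Z_j$ controls two vertices, that is, if $j$ is a peak of the sequence $|Z_0|,\dots,|Z_N|$, this gives the factor $(1+y)(1-y)=t$. Otherwise it gives the factor $1$.

It remains to average over the signs $\eta_1,\eta_2,\eta_3$ of $-Z_{m-1},Z_m,-Z_*$. Denote the absolute values of these variables by $p,q,c$. Let $\chi=1$ if $Z_{m-1}$ controls $s_{m-1}$, let $\chi'=1$ if $Z_m$ controls $s_{m+1}$, and let $\chi$ and $\chi'$ be $0$ otherwise. The remaining factor is
\[
(1+y\eps_{s_m})(1-y\eta_1)^{\chi}(1-y\eta_2)^{\chi'}(1-y\eta_3),
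\]
where the last term is omitted if $Z_*=0$. Its mean is $t^\chi$ if $p>q+c$, it is $t^{\chi'}$ if $q>p+c$, and it is $t$ if $c>p+q$. In the remaining case $\eps_{s_m}$ is the majority sign $\frac12(\eta_1+\eta_2+\eta_3-\eta_1\eta_2\eta_3)$, and the mean is
\[
1-\tfrac12y^2(1+\chi+\chi')+\tfrac12y^4\chi\chi'=\tfrac12\big(t+t^{\chi+\chi'}\big).
\]
Averaging over $c$, we obtain $tk+l\,t^\chi+r\,t^{\chi'}+h\,t^{\chi+\chi'}$. This is the value of $K_{p,q}$ at the vectors $(1-\chi,\chi)$ and $(1-\chi',\chi')$.

Let $\pi_i$ be the number of peaks $j$ with $1\le j<i$. By induction on $i$, the coordinates of $f_i(p)$ are the conditional expectations of $t^{\pi_i}\mathbf 1\{|Z_{i-1}|>p\}$ and $t^{\pi_i}\mathbf 1\{|Z_{i-1}|<p\}$, given $|Z_i|=p$. The same holds at the other end, so $P_X=\langle f,g\rangle$. If $s_1$ is deleted, then $Z_1$ never controls a vertex on its left, which replaces $f_1$ by $\tilde f_1$. The end $s_N$ is treated in the same way.

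By \eqref{eq:K} and \eqref{eq:step}, we have $P_X=\int\big(Q\,U(f_1)+R\,V(f_1)\big)\,d\mu_1$, where $Q(p)$ and $R(p)$ are polynomials in $t$ with non-negative coefficients. The same formula with $\tilde f_1$ gives $P_{X\setminus s_1}=\int(Q+R)\,d\mu_1$. The last assertion follows.
\end{proof}

\section{Positivity}

The aim of this section is to prove the following inequality.

\begin{thm}\label{thm:ineq}
For every $t\le0$,
\[
P_{X\setminus s_1}(t)\,P_{X\setminus s_N}(t)>P_X(t)\,P_{X\setminus\{s_1,s_N\}}(t).
\]
\end{thm}

The difference of the two sides is a bilinear function of the exterior products $f\wedge\tilde f$ and $g\wedge\tilde g$. We shall exhibit a cone with four generators that contains these products, and then check the sign of the bilinear function on pairs of generators.

Fix $t\le0$, and put $\tau=-t\ge0$ and $w=1+\tau$. Let
\[
\ba=(1,0),\qquad\bb=(0,1),\qquad\bu=(\tau\ba+\bb)/w,\qquad\bv=(\ba-\bb)/w.
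\]
Thus $\bu,\bv$ is the basis dual to $U,V$. The tensors
\[
\omega_1=-\ba\otimes\bb,\qquad\omega_2=-\bu\otimes\bb,\qquad
\omega_3=\bb\otimes\ba-\ba\otimes\bb,\qquad\omega_4=\ba\otimes\bv
\]
form a basis of $\RR^2\otimes\RR^2$. Given functions $\phi,\tilde\phi\colon(0,\infty)\to\RR^2$ and $0<p<p'$, write
\begin{equation}\label{eq:beta}
\phi(p)\otimes\tilde\phi(p')-\tilde\phi(p)\otimes\phi(p')=\beta_1\omega_1+w\beta_2\omega_2+\beta_3\omega_3+w\beta_4\omega_4.
\end{equation}
We call the pair $(\phi,\tilde\phi)$ \emph{positive} if $\beta_1,\beta_2,\beta_4\ge0$ and $\beta_3>0$ for all $0<p<p'$.

\begin{lem}\label{lem:cone}
The pairs $(f,\tilde f)$ and $(g,\tilde g)$ are positive.
\end{lem}

\begin{proof}
For linear functionals $L$ and $L'$ of $\phi$, put $[L,L']=L(\phi)L'(\tilde\phi)-L(\tilde\phi)L'(\phi)$. Let $A_p$ denote the functional $\phi\mapsto A(\phi(p))$, and define $B_p,U_p,V_p$ likewise. Then \eqref{eq:beta} says that
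\begin{equation}\label{eq:coord}
\begin{gathered}{}
[B_{p'},B_p]=\beta_2,\qquad[B_p,A_{p'}]=\beta_3,\qquad[A_p,A_{p'}]=\beta_4,\\
[B_{p'},A_p]=\beta_1+\tau\beta_2+\beta_3+\beta_4.
\end{gathered}
\end{equation}
For $(f_1,\tilde f_1)$ this gives $\beta_1=\beta_2=0$, $\beta_3=\PP(|Z_0|<p)$ and $\beta_4=\PP(p<|Z_0|<p')$, so this pair is positive.

Suppose that $(f_i,\tilde f_i)$ is positive. From \eqref{eq:coord} we compute, for $p<p'$,
\begin{equation}\label{eq:six}
\begin{aligned}{}
[U_{p'},U_p]&=\beta_1+w\beta_2,&[U_p,V_{p'}]&=\tau\beta_1+\tau w\beta_2+w\beta_3+w\beta_4,\\
[V_p,V_{p'}]&=\tau\beta_1+w\beta_4,&[U_{p'},V_p]&=\beta_1+w\beta_3,\\
[U_p,A_{p'}]&=\beta_3+\beta_4,&[B_p,V_{p'}]&=\tau\beta_2+\beta_3.
\end{aligned}
\end{equation}
All six brackets are non-negative, and $[U_p,V_{p'}]>0$.

Now fix $p<p'$. Let superscripts $0,1,2$ denote integration with respect to $\mu_i$ over $(0,p)$, $(p,p')$ and $(p',\infty)$, respectively. By \eqref{eq:step}, the coordinates of $f_{i+1}$ are $(V^1+V^2,\,U^0)$ at $p$ and $(V^2,\,U^0+U^1)$ at $p'$. The coefficients of the pair $(f_{i+1},\tilde f_{i+1})$ are therefore
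\[
\hat\beta_2=[U^1,U^0],\qquad\hat\beta_3=[U^0,V^2],\qquad\hat\beta_4=[V^1,V^2],
\]
and
\begin{align*}
\hat\beta_1&=[U^0+U^1,V^1+V^2]-\tau\hat\beta_2-\hat\beta_3-\hat\beta_4\\
&=[U^1,V^1]+[U^0,V^1+\tau U^1]+[U^1-V^1,V^2]\\
&=[U^1,V^1]+w[U^0,A^1]+w[B^1,V^2].
\end{align*}
Here we used $V+\tau U=wA$ and $U-V=wB$. Each of the final brackets is a double integral of brackets listed in \eqref{eq:six}, and $\hat\beta_3>0$. Hence $(f_{i+1},\tilde f_{i+1})$ is positive. The same argument applies to $(g,\tilde g)$.
\end{proof}

For distinct positive numbers $p<p'$ and $q<q'$, define a bilinear form $M$ on $\RR^2\otimes\RR^2$ by
\[
M(\xi\otimes\xi',\zeta\otimes\zeta')=K_{p,q'}(\xi,\zeta')K_{p',q}(\xi',\zeta)-K_{p,q}(\xi,\zeta)K_{p',q'}(\xi',\zeta'),
\]
and put $M_{ij}=M(\omega_i,\omega_j)$.

\begin{lem}\label{lem:branch}
We have $M_{ij}\ge0$ for $1\le i,j\le4$. Moreover, $M_{33}>0$ when $p<q<q'<p'$.
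\end{lem}

\begin{proof}
Since $l+r+h+k=1$, the values of $K_{p,q}(\xi,\zeta)$ are given by the following table, with $\xi$ indexing the rows.
\[
\begin{array}{c|cccc}
&\ba&\bb&\bu&\bv\\\hline
\ba&1-wk&wl-\tau&l-\tau k&r+h\\
\bb&wr-\tau&-\tau(1-wh)&-\tau(l+k)&r-\tau h\\
\bu&r-\tau k&-\tau(r+k)&-\tau k&r\\
\bv&l+h&l-\tau h&l&h
\end{array}
\]
Interchanging $(p,p')$ and $(q,q')$ interchanges $l$ and $r$ and takes $M_{ij}$ to $M_{ji}$. So there are ten cases to consider.

For each of the functions $l,r,h,k$, we use the bare letter for its value at $(p,q)$ and a prime for its value at $(p',q')$. The subscripts $+$ and $-$ indicate the values at $(p',q)$ and $(p,q')$. We need four facts.

\begin{itemize}
\item[(a)] The functions $l$, $l+h$, $l+k$ weakly increase in $p$ and weakly decrease in $q$, while $r$, $r+h$, $r+k$ behave in the opposite way. Indeed, $l+h=\PP(|Z_*+q|<p)$ and $r+h=\PP(|Z_*+p|<q)$, and $r+k$ and $l+k$ are their complements.

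\item[(b)] We always have $lr=0$. Hence $1-k=\max(l+h,r+h)$ and $1-h=\max(l+k,r+k)$.

\item[(c)] Suppose that $r_+>0$, that is, $p'<q$. Then $l$ vanishes at all four points. By (a), both $h$ and $h'$ lie in $[h_-,h_+]$, and both $k$ and $k'$ lie in $[k_-,k_+]$. In particular,
\[
k+h'\le1-r_+.
\]
Also $rr'\ge r_+r_-$, because $F$ is log-concave on $(0,\infty)$.

\item[(d)] If $r_+=0$, then $r_-\ge r(1-r')+r'(1-r)$. This is clear from (a) if $rr'=0$. Otherwise $p<q<p'<q'$. The Gaussian tail $\bar F=1-F$ is log-concave on $[0,\infty)$ and $\bar F(0)=1$, so
$1-r_-=\bar F(q'-p)\le\bar F(q-p)\bar F(q'-p')=(1-r)(1-r')$, which implies the claim. This also holds, trivially, when $Z_*=0$.
\end{itemize}

We begin with three diagonal entries. The table gives
\begin{align*}
M_{11}&=w^2r_+l_-+\tau w\,(1-r_+-l_--h'-k+wh'k),\\
M_{44}&=(r_-+h_-)(l_++h_+)-(1-k)h'+\tau h'k,\\
M_{22}&=\tau^2\big((r_-+k_-)(l_++k_+)-(1-h')k+\tau h'k\big).
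\end{align*}
If $r_+=l_-=0$, the bracket in $M_{11}$ is at least $(1-h')(1-k)$. If $r_+>0$, it is non-negative by (c), and the case $l_->0$ is symmetric. In $M_{44}$, both $r_-+h_-$ and $l_++h_+$ are at least $h'$ by (a), and one of them is at least $1-k$ by (a) and (b). In $M_{22}$, both $r_-+k_-$ and $l_++k_+$ are at least $k$, and one of them is at least $1-h'$. Thus all three entries are non-negative.

Next,
\[
M_{24}=(rr'-r_+r_-)+\tau\big((1-r_+)r_--r'k-rh'\big)+\tau^2h'k.
\]
If $r_+=0$, the coefficients of this polynomial in $\tau$ are non-negative by (d), since $k\le1-r$ and $h'\le1-r'$. If $r_+>0$, they are non-negative by (c), since $r,r'\le r_-$.

Similarly,
\begin{align*}
M_{14}&=\big(r'(1-k)-r_+(r_-+h_-)\big)\\
&\qquad+\tau\big((1-r_+)(r_-+h_-)-r'k-h'(1-k)\big)+\tau^2h'k.
\end{align*}
If $r_+=0$, it suffices to note that $r_-+h_-\ge r'+h'$. If $r_+>0$, then $1-k=r+h$. In this case the constant term is non-negative because $rr'\ge r_+r_-$, $r'\ge r_+$ and $h\ge h_-$. The coefficient of $\tau$ is non-negative because $r'$ and $1-k$ are at most $r_-+h_-$, while $k+h'\le1-r_+$.

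The entry
\begin{align*}
M_{21}&=\tau\big(r(1-h')-r_+(r_-+k_-)\big)\\
&\qquad+\tau^2\big((1-r_+)(r_-+k_-)-rh'-k(1-h')\big)+\tau^3h'k
\end{align*}
is obtained from $\tau M_{14}$ by interchanging primed and bare letters and also interchanging $h$ and $k$. The inequalities just used remain valid under this operation, so $M_{21}\ge0$.

It remains to consider the entries $M_{3j}$. Here we change notation. Put $p_1=p$ and $p_2=p'$, and let $l_i$ and $l_i'$ be the values of $l$ at $(p_i,q)$ and $(p_i,q')$, and likewise for $r,h,k$. All sums below run over $(i,j)\in\{(1,2),(2,1)\}$. By definition,
\[
M(\omega_3,\zeta\otimes\zeta')=\sum\big(K_{p_i,q'}(\bb,\zeta')K_{p_j,q}(\ba,\zeta)-K_{p_i,q}(\bb,\zeta)K_{p_j,q'}(\ba,\zeta')\big).
\]
We substitute from the table, exchanging $i$ and $j$ in individual terms where convenient, and obtain
\begin{align*}
M_{31}&=\sum\big(w^2r_il_j'+\tau w^2h_i'k_j+\tau w(l_i+h_i-l_i'-h_i')\big),\\
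M_{32}&=\tau w\sum\big(l_i(r_j'+k_j')-l_i'k_j+\tau k_ih_j'\big),\\
M_{33}&=w^2\sum\big(r_il_j'+r_i'l_j+\tau h_i'k_j+\tau h_ik_j'\big),\\
M_{34}&=w\sum\big(r_i'(l_j+h_j)-r_ih_j'+\tau h_i'k_j\big).
\end{align*}
By (a) we have $l_i\ge l_i'$, $r_i'\ge r_i$, $l_i+h_i\ge l_i'+h_i'$ and $r_i'+k_i'\ge k_i$. Hence all four sums are non-negative. Finally, if $p<q<q'<p'$, then $M_{33}\ge r_1l_2'>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ineq}]
By Lemma \ref{lem:peaks}, the difference of the two sides is
\[
\langle f,\tilde g\rangle\langle\tilde f,g\rangle-\langle f,g\rangle\langle\tilde f,\tilde g\rangle
=\int M\big(f(p)\otimes\tilde f(p'),\ g(q)\otimes\tilde g(q')\big).
\]
Here $p,p'$ are integrated independently against $\mu_{m-1}$, and $q,q'$ against $\mu_m$, with $M$ defined by the same formula for every ordering of its parameters. The form $M$ changes sign when we interchange $(p,\xi)$ with $(p',\xi')$, or $(q,\zeta)$ with $(q',\zeta')$. Since the measures have no atoms, the integral equals
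\[
\int_{p<p',\ q<q'}M\big(f(p)\otimes\tilde f(p')-\tilde f(p)\otimes f(p'),\ g(q)\otimes\tilde g(q')-\tilde g(q)\otimes g(q')\big).
\]
By Lemma \ref{lem:cone}, this integrand is a non-negative combination of the $M_{ij}$ in which $M_{33}$ has a positive coefficient. By Lemma \ref{lem:branch}, it is non-negative almost everywhere and positive on the open set $p<q<q'<p'$.
\end{proof}

\section{Interlacing}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume first that the covariance matrix is nonsingular, and let $s=s_1$. Note that $P_X(0)=2^n\PP(X_{s'}>0\text{ for all }s')>0$, and the same holds for every subvector of $X$. We prove by induction on $n$ that $P_X$ and $P_{X\setminus s}$ have only simple negative zeros, say $\theta_i$ and $\zeta_i$, that their degrees differ by $0$ or $1$, and that
\begin{equation}\label{eq:strict}
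0>\theta_1>\zeta_1>\theta_2>\zeta_2>\cdots.
\end{equation}
For $n=1$ we have $P_X=1$. For $n=2$ we have $P_X=1-c+ct$, where $c=-\EE\,\eps_{s_1}\eps_{s_2}\in(0,1)$. So the claim holds in these cases.

Let $n\ge3$, so that $N\ge3$. The graph of $X\setminus s_1$ is a T-graph, and $s_N$ is an end of one of its spines. Indeed, if $s_*$ is attached to $s_2$, this graph is the path $s_*,s_2,\dots,s_N$, and otherwise $s_2,\dots,s_N$ is a spine. By induction, $P_{X\setminus s_1}$ has simple negative zeros $\zeta_1>\cdots>\zeta_d$ and no others, and $P_{X\setminus\{s_1,s_N\}}(\zeta_i)$ has sign $(-1)^{i-1}$. Theorem \ref{thm:ineq} at $t=\zeta_i$ shows that $P_X(\zeta_i)$ has sign $(-1)^i$.

Consequently $P_X$ has an odd number of zeros in each of the intervals $(\zeta_1,0),\dots,(\zeta_d,\zeta_{d-1})$. By Lemma \ref{lem:peaks}, its degree is at most $d+1$, so each interval contains exactly one. If there is a further zero, it is real. It is also negative, because the coefficients of $P_X$ are non-negative, and so it lies below $\zeta_d$. This proves \eqref{eq:strict}.

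By \eqref{eq:G}, the zeros of $G_X$ are the numbers $\pm(1-\theta_i)^{-1/2}$, together with $0$ taken $n-2\deg P_X$ times. The same description applies to $G_{X\setminus s}$. The two multiplicities at $0$ differ by exactly one, and \eqref{eq:strict} gives $G_{X\setminus s}\sep G_X$, with all zeros in $(-1,1)$.

If the covariance matrix is singular, add to $X$ an independent standard Gaussian vector multiplied by $\delta>0$. This does not change the graph. Letting $\delta\to0$, we find that $G_X$ and $G_{X\setminus s}$ still interlace, with zeros in $[-1,1]$. In both cases the theorem follows from \eqref{eq:G}, since $z\mapsto(z-1)/(z+1)$ is increasing on $(-1,1]$, and a zero at $z=-1$ only lowers the degree of $E_X$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:angles}]
Let $\alpha_s$, for $s\in S$, be the inner normals of the facets of $\Delta$, and let $\xi$ be a standard Gaussian vector in the ambient space. The vector with coordinates $X_s=\langle\alpha_s,\xi\rangle$ is obtuse, and its graph is the diagram of $\Delta$. The inner angle at the intersection of the facets in $J\subseteq S$ equals $\PP(X_s>0\text{ for all }s\in J)$. For a Euclidean simplex and $J=S$, there is no such face and the probability is zero. Therefore
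\[
\sum_ka_k(\Delta)z^k=\EE\,(1+z)^{\#\{s\,:\,X_s>0\}}=E_X(1+z),
\]
and Theorem \ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:coxeter}]
Let $W$ act in its reflection representation, with unit simple roots $\alpha_s$, and put $X_s=\langle\alpha_s,\xi\rangle$ for a standard Gaussian vector $\xi$. The covariance matrix $\big(-\cos(\pi/m_{ss'})\big)$ is positive definite, and the graph of $X$ is the Coxeter graph.

Almost surely there is a unique $\sigma\in W$ such that $\sigma\xi$ lies in the fundamental chamber, and $\sigma$ is uniformly distributed. For any root $\alpha$ we have $\langle\alpha,\xi\rangle=\langle\sigma\alpha,\sigma\xi\rangle$, which is negative exactly when $\sigma\alpha<0$. For $\alpha=\alpha_s$ this means that $\ell(\sigma s)<\ell(\sigma)$. Hence
\[
E_X(x)=W(x)/|W|.
\]
For a Weyl group, adjoining the coordinate $\langle\alpha_0,\xi\rangle$ gives in the same way an obtuse vector with polynomial $\widetilde W(x)/|W|$. Its graph is the extended Dynkin diagram. This proves (ii), since deleting from $\widetilde B_n$ the end of the spine at the double bond leaves $D_n$.

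For (i) we may assume that $W$ is irreducible, because $W(x)$ is multiplicative over direct products. We have to show that the Coxeter graph is a T-graph. The argument is the standard one (see \cite[Chapter 2]{Humphreys}), and it uses only that $\cos(\pi/m_{ss'})\ge\frac12$ on every edge. Suppose that a subgraph, not necessarily induced, carries positive labels $c_s$ such that $2c_s$ is the sum of the labels of the neighbors of $s$ in that subgraph. Then
\[
\Big\|\sum c_s\alpha_s\Big\|^2\le\sum c_s^2-\sum_{\text{edges }ss'}c_sc_{s'}=0,
\]
which is impossible. Such labels exist on the following graphs:
\begin{itemize}
\item a cycle, with all labels $1$;
\item a star with four leaves, or a path with two leaves attached at each end, with label $1$ on the leaves and $2$ elsewhere;
\item three paths of length two with a common end, with labels $3,2,1$ read from the center.
\end{itemize}
A connected graph that contains none of these is a T-graph.
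\end{proof}

We turn to half Eulerian polynomials. For an end $s$ of a spine, let
\[
E^\pm(x)=\EE\big[x^{\#\{s'\ne s\,:\,X_{s'}<0\}}\,\mathbf 1\{\pm X_s>0\}\big].
\]

\begin{cor}\label{cor:half}
Under the hypotheses of Theorem \ref{thm:main}, both $E^+(x)$ and $E^-(x)$ have only real zeros, and $E^-(x)\sep E^+(x)$.
\end{cor}

\begin{proof}
Put $G^\pm(z)=(z+1)^{n-1}E^\pm\big(\frac{z-1}{z+1}\big)$. Then $G_{X\setminus s}=G^++G^-$ and $G_X=(z+1)G^++(z-1)G^-$. Hence
\[
G^\pm=\tfrac12(1\pm R)\,G_{X\setminus s},\qquad\text{where }R=G_X/G_{X\setminus s}-z.
\]
The polynomials $G_X$ and $G_{X\setminus s}$ are monic, interlace, and have opposite parities. It follows that $R(z)=-\sum_ic_i/(z-z_i)$ with $c_i>0$ and distinct real $z_i$. The function $R$ increases between its poles and tends to $0$ at infinity. So the solutions of $R=-1$ and of $R=1$ are real and alternate, and the largest one solves $R=-1$. Thus $G^-\sep G^+$. The zeros of $G^\pm$ lie in $[-1,1]$ because $E^\pm$ has non-negative coefficients, and the corollary follows.
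\end{proof}

For the diagram $\widetilde C_n$ with $s$ the affine node, this is Hyatt's relation $B_n^+(x)\sep B_n^-(x)$. For $\widetilde B_n$ with $s$ the end at the double bond, it is his relation $D_n^+(x)\sep D_n^-(x)$, in view of the identities $D_n=D_n^++D_n^-$ and $\widetilde B_n=2(xD_n^++D_n^-)$ from \cite{YZ}. Taking $s$ to be the affine node also gives analogues for $E_7$, $E_8$, $F_4$ and $G_2$, in which the group is split according to the sign of $\sigma\alpha_0$.

Theorem \ref{thm:main} does not extend to all trees. Let $Z_0,\dots,Z_6$ be independent standard Gaussian variables, let $X_i=Z_i$ for $1\le i\le6$, and let $X_0=Z_0-c(Z_1+\cdots+Z_6)$ with $c>0$. Put $\kappa=\EE|Z_1|$. The first, third and fifth derivatives of $x\mapsto\EE\sgn(x+Z_0)$ at $0$ are $\kappa$, $-\kappa$ and $3\kappa$. Taylor expansion shows that, as $c\to0$, the mean $\EE\,\eps_0\eps_1\cdots\eps_j$ is asymptotic to $-\kappa^2c$, $\kappa^4c^3$ and $-3\kappa^6c^5$ for $j=1,3,5$, respectively. Every nonempty product of signs that omits $\eps_0$, or has an odd number of factors, has mean zero. Consequently
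\[
\lim_{c\to0}\kappa^{-7}c^{-6}\,G_X(\kappa cz)=-z\,(6z^4-20z^2+18).
\]
The limit has non-real zeros, and hence so does $E_X(x)$ for small $c$.

It would be interesting to know exactly which graphs are allowed. A positive answer to the following problem would bring $\widetilde D_n$, for $n\ge5$, into the same framework.

\begin{prob}
Is $E_X(x)$ real-rooted for every obtuse Gaussian vector whose graph is obtained from a path by attaching at most one leaf to each inner vertex?
\end{prob}

\end{document}
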